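\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\arabic*)$}

\newcommand{\ste}{\mathbb{V}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\be}{\beta}
\newcommand{\pr}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\adj}{\operatorname{adj}}
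\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[A minimax inequality for hyperbolic affine spheres]{Covolume products, centroaffine volumes, and a minimax inequality for hyperbolic affine spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be any discrete group of unimodular linear transformations preserving a properly convex cone of dimension $N$, and let $M$ be the quotient of the space of rays of the cone. For any two $\Ga$-convex bodies $K$ and $L$, the covolume product of $L$ is at least $N^{-2}$ times the squared area of $\pr L/\Ga$ in the Hessian metric determined by $K$. Hence the hyperbolic affine spheres both minimize the covolume product and maximize the centroaffine volume. This removes the compactness hypothesis from a recent inequality of Fox, adds to it a gradient remainder with the best possible constant, and answers his two questions about the centroaffine volume in all dimensions. For closed $M$ it leads to a uniform stability estimate with the optimal exponent when $N \geq 4$, and to sharp $L_{p}$ affine isoperimetric inequalities. Fox's question of whether the maximal covolume product is attained by a polytope with one orbit of vertices is answered affirmatively for $N = 2$ and negatively for every $N \geq 3$.
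\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Blaschke--Santal\'o inequality characterizes the ellipsoids, which are the elliptic affine spheres, as the maximizers of a product of volumes. Fox \cite{Fox} recently characterized the hyperbolic affine spheres in a cone with a cocompact group of symmetries as the minimizers of a product of covolumes, and asked whether they are also the maximizers of the centroaffine volume. This article proves a single inequality, between two arbitrary invariant convex bodies, that contains both extremal properties. It requires neither compactness nor smoothness, and it has a remainder term whose constant cannot be improved.

In what follows $\ste$ is a real vector space of dimension $N = n+1 \geq 2$ with a volume form $\Psi$, and $C \subset \ste$ is an open properly convex cone, with space of rays $\Om$ and open dual cone $C^{\ast}$. The group $\Ga \subset SL^{\pm}(\ste)$ is \emph{any} discrete group preserving $C$, the contragredient group is $\Ga^{\ast}$, and $M = \Om/\Ga$. If $\Ga$ acts freely and cocompactly on $\Om$, as is assumed in \cite{Fox}, then $M$ is said to be \emph{closed}.

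A \emph{$\Ga$-convex body} is a set $L = \{x \in C: \psi(x) \geq 1\}$, where $\psi$, the \emph{cogauge} of $L$, is a positive concave $\Ga$-invariant function on $C$, homogeneous of degree one. For closed $M$ this agrees with the definition in \cite{Fox}, by \cite[Lemma 2.9]{Fox}. The \emph{polar} $L^{\circ} = \{\zeta \in C^{\ast}: \zeta \geq 1 \text{ on } L\}$ is the $\Ga^{\ast}$-convex body with cogauge $\psi^{\ast}(\zeta) = \inf_{x \in C}\zeta(x)/\psi(x)$. The \emph{covolume} and the \emph{covolume product} of $L$ are
\begin{align*}
\covol(L) = |(C\setminus L)/\Ga|, \qquad \cP(L) = \covol(L)\covol(L^{\circ}),
\end{align*}
where the covolume of $L^{\circ}$ is computed with the dual volume form. Both take values in $(0, \infty]$.

A $\Ga$-convex body $K$ with cogauge $\phi$ has a \emph{centroaffine metric} $g_{\phi} = -\phi^{-1}D^{2}\phi$. This is a positive semidefinite form defined almost everywhere on $\Om$. Its volume measure is written $\vol_{\phi}$, and $\vol_{\phi}(M)$ is the \emph{centroaffine volume} of $K$. By the theorem of Cheng and Yau \cite{CY}, there is a $\Ga$-convex body $L_{0}$ bounded by the hyperbolic affine sphere of affine mean curvature $-1$ asymptotic to $\pr C$. Write $\psi_{0}$ for its cogauge, $h = g_{\psi_{0}}$, $\nu = \vol_{\psi_{0}}$, and $\cV(M) = \nu(M)$. The main theorem of \cite{Fox} states that $N^{2}\cP(L) \geq \cV(M)^{2}$ when $M$ is closed, with equality only for the dilates of $L_{0}$.

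\begin{theoremA}
Let $\Ga \subset SL^{\pm}(\ste)$ be a discrete group preserving $C$. Let $K$ and $L$ be $\Ga$-convex bodies with cogauges $\phi$ and $\psi$, and let $u = \log(\psi/\phi)$. Then
\begin{align}\label{main}
N\cP(L)^{1/2} \geq \int_{M}\big(1 + |du|^{2}_{g_{\phi}}\big)^{1/2}\,d\vol_{\phi},
\end{align}
the integral being taken over the set where $g_{\phi}$ is positive definite. Consequently
\begin{align}\label{minimax}
\vol_{\phi}(M) \leq \cV(M) \leq N\cP(L)^{1/2}.
\end{align}
If $\cV(M) < \infty$, the first inequality of \eqref{minimax} is an equality exactly when $K$ is a dilate of $L_{0}$, and the second exactly when $L$ is a dilate of $L_{0}$.
\end{theoremA}

When $\pr K$ is smooth and locally strongly convex, the Hessian metric $-D^{2}\log\phi$ makes $C$ the Riemannian product of a line with $(\Om, g_{\phi})$, and $\pr L$ is the graph of $-u$. The right-hand side of \eqref{main} is then the area of $\pr L/\Ga$.

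The first inequality of \eqref{minimax} answers \cite[Question 7.7]{Fox}. It was known for smooth bodies and closed $M$ when $n \leq 2$ \cite[Theorem 7.10]{Fox}, and at the level of the second variation in all dimensions \cite{Wang}, \cite[Corollary 7.4]{Fox}. The companion question for compactly supported perturbations, \cite[Question 8.6]{Fox}, is answered by Theorem \ref{relativetheorem}. The second inequality of \eqref{minimax} extends the theorem of Fox to orbifolds and to noncompact quotients. Since $h$ is bi-Lipschitz to the Hilbert metric \cite[Proposition 3.4]{BH}, it shows that some $\Ga$-convex body has finite covolume product if and only if $M$ has finite Hilbert volume.

The next theorem concerns the \emph{deficit} $\delta(L) = N\cP(L)^{1/2} - \cV(M)$. In it $\osc u = \sup u - \inf u$ is the least value of $\log(a/b)$ for which $aL_{0} \subset L \subset bL_{0}$, so it plays the part of the Banach--Mazur distance in the stability theory of the Blaschke--Santal\'o inequality \cite{Boroczky}.

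\begin{theoremB}
Suppose $\cV(M) < \infty$. Let $L$ be a $\Ga$-convex body with $\cP(L) < \infty$, dilated so that $\covol(L) = \covol(L^{\circ})$. Let $\psi$ be its cogauge and $u = \log(\psi/\psi_{0})$.
\begin{enumerate}
\item The deficit satisfies
\begin{align}\label{stability}
\delta(L) \geq \int_{M}\Big(\cosh Nu - 1 + \tfrac{1}{2}e^{Nu}|du|_{h}^{2}\Big)d\nu \geq \int_{M}\Big(\big(1 + |du|^{2}_{h}\big)^{1/2} - 1\Big)d\nu.
\end{align}
\item For every such $M$, the first inequality of \eqref{stability} is an equality for some bodies that are not dilates of $L_{0}$. Neither lower bound for $\delta(L)$ remains valid if $|du|^{2}_{h}$ is multiplied by a constant larger than $1$.
\item If $M$ is closed and $n \geq 3$, then $\osc u \leq c\,\delta(L)^{2/(n+2)}$, where $c$ depends only on $M$. For no such $M$ can the exponent be increased.
\end{enumerate}
\end{theoremB}

The stability theorem \cite[Theorem 6.7]{Fox} gives $2\delta(L) \geq \int_{M}(e^{-Nu} - 1 + N(e^{u} - 1))\,d\nu$ for closed $M$. This follows from \eqref{stability} by discarding the gradient term and using $e^{Nu} - 1 \geq N(e^{u} - 1)$. The second variation of $\delta$ computed from \cite[Theorem C]{Fox} has the coefficient $N/4$ in front of $\int_{M}|du|^{2}_{h}\,d\nu$. The optimal global coefficient is $1/2$, which is smaller when $N \geq 3$. It is detected by cutting small caps off $L_{0}$. Theorem \ref{renormalizedtheorem} is a version of \eqref{stability} for quotients of infinite volume.

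Suppose now that $M$ is closed, and call a cogauge $\phi$ \emph{smooth} if it is $C^{\infty}$ and $g_{\phi}$ is positive definite. For such $\phi$ let $\mu(\phi) = |\det D^{2}(\phi^{2}/2)|$, and, following \cite{Fox}, let
\begin{align*}
\cS_{\be}(\phi) = \int_{M}\mu(\phi)^{\be}\,dm_{\phi}, \qquad \cT_{\be}(\phi) = \cS_{\be}(\phi)\cS_{0}(\phi)^{2\be - 1},
\end{align*}
where $m_{\phi}$ is the cone measure defined in \eqref{measures}. With $p = N\be/(1-\be)$, $\cS_{\be}$ is the equivariant $L_{p}$ affine surface area, and $\cT_{\be}$ is the scale invariant ratio that appears in the $L_{p}$ affine isoperimetric inequalities \cite{Lutwak, WY}. Its value at $\psi_{0}$ is $\cV(M)^{2\be}$.

\begin{theoremC}
Let $M$ be closed, and let $\lambda_{1}$ be the first positive eigenvalue of the Laplacian of $h$. There is a number $\be_{\ast}(M)$, with
\begin{align}\label{threshold}
\frac{1}{2} < \be_{\ast}(M) \leq \frac{N + \lambda_{1}}{2N + \lambda_{1}},
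\end{align}
such that, among smooth cogauges, $\psi_{0}$ maximizes $\cT_{\be}$ if and only if $0 \leq \be \leq \be_{\ast}(M)$, and minimizes $\cT_{\be}$ if and only if $\be \leq 0$ or $\be \geq 1$. For $\be < 0$, for $0 < \be < \be_{\ast}(M)$, and for $\be \geq 1$, the multiples of $\psi_{0}$ are the only extremals.
\end{theoremC}

The case $\be \geq 1$ is in \cite[Theorem 7.6]{Fox}, where the cases $\be \leq 1/2$ are reduced to the first inequality of \eqref{minimax}. Simplicial cones divided by large lattices give flat tori with $\lambda_{1}$ arbitrarily small \cite[Example 3.14]{Fox}. So, in each dimension, $[0, 1/2]$ is exactly the range of $\be$ in which the affine sphere is a maximizer for every closed $M$.

For closed $M$ the covolume product also has a maximum $\fM(M)$ \cite[Corollary 4.9]{Fox}. For convex bodies the corresponding extreme is the subject of the conjecture of Mahler, of which a proof, with simplices as the only extremals, has been announced in \cite{OpenAI}. For $\zeta \in C^{\ast}$ let $L^{\zeta} = \{x \in C: \zeta(\gamma x) \geq 1 \text{ for all } \gamma \in \Ga\}$. A body is said to have \emph{at most $m$ orbits of facets} if it is an intersection of $m$ bodies of this form, and \emph{at most $m$ orbits of vertices} if its polar has at most $m$ orbits of facets. Fox \cite[Question 4.12]{Fox} asks whether there is always a maximizer with one orbit of vertices or, equivalently, always one with one orbit of facets, and leaves this open even for $N = 2$.

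\begin{theoremD}
\leavevmode
\begin{enumerate}
\item If $N = 2$ and $\Ga$ is generated by an element with eigenvalues $e^{\pm s}$, $s > 0$, then $\fM(M) = \sinh^{2}(s/2)$. The maximizers are exactly the bodies bounded by the polygonal line through a single orbit.
\item For every $N \geq 3$ and every odd $k \geq 1$ there is a closed $M$ of dimension $N-1$ such that
\begin{align*}
\cP(L) \leq \frac{1300\,m}{k}\,\fM(M)
\end{align*}
whenever $L$ has at most $m$ orbits of facets or at most $m$ orbits of vertices. For $N = 3$, $M$ can be taken to be a hyperbolic surface of genus $k+1$.
\end{enumerate}
\end{theoremD}

Thus for $N \geq 3$ no bound on the number of orbits suffices, even to approach the maximum within a constant factor. The value of $\fM(M)$ for $N \geq 3$ and the exact value of $\be_{\ast}(M)$ are not determined here.

The earlier lower bounds for $\cP$ rest on the direct method or on the convexity of the covolume. That convexity is due to Fillastre \cite{Fillastre} for Fuchsian groups, and was extended to divisible cones in \cite{Ablondi} and \cite{Fox}. The proof of Theorem A instead exhibits two disjoint subsets of the complement of $L^{\circ}$ and computes their volumes. The first, swept out by radial segments, gives \eqref{minimax}. This part of the argument adapts the calibration of optimal transport maps by Kim, McCann, and Warren \cite{KMW, Warren} to the cost $\log\zeta(x)$, a cost used for Fuchsian convex sets by Bertrand \cite{Bertrand}. It also resembles the way Lutwak \cite{Lutwak} bounds affine surface areas by means of a test body. The second subset, swept out by segments tangent to $L^{\circ}$, gives the gradient term. Its model is the classical formula for the area between a plane convex curve and its pedal curve; see \cite{CR} and, for sweeping by tangents, \cite{AM}.

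Section \ref{prelimsection} fixes notation. Sections \ref{sweepsection} to \ref{maximumsection} prove Theorems A to D in that order.

\section{Preliminaries}\label{prelimsection}
The action of $\Ga$ on $\Om$ is proper, and the points with nontrivial stabilizer form a null set. Integrals over $M$ and volumes of quotients are computed on measurable fundamental domains. Functions on $\Om$ are regarded as functions on $C$ homogeneous of degree $0$.

Identify $\Om$ with a bounded section of $C$ by an affine hyperplane. Choose vectors $e_{1}, \dots, e_{n}$ parallel to this hyperplane such that $\Psi(x, e_{1}, \dots, e_{n}) = 1$ for $x \in \Om$, and let $dz$ be the corresponding Lebesgue measure on $\Om$. In Jacobian computations at $x \in \Om$, a covector $\zeta$ is written as the row $(\zeta(x), \zeta(e_{1}), \dots, \zeta(e_{n}))$. These coordinates on $\ste^{\ast}$ are unimodular.

Two standard facts are used. By the theorem of Aleksandrov, a concave function is twice differentiable almost everywhere, in the sense that it has a Taylor expansion of second order and its differential is differentiable relative to the set on which it is defined \cite[Theorems 13.2 and 13.51]{RW}. The change of variables formula holds for an injective map defined on a measurable subset of $\mathbb{R}^{N}$ and differentiable, relative to that subset, at each of its points \cite[3.1.8 and 3.2.3]{Federer}.

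Let $\phi$ be the cogauge of a $\Ga$-convex body $K$. Where $\phi$ is twice differentiable, let $B_{\phi}$ be the positive semidefinite matrix $(-D^{2}\phi(e_{i}, e_{j}))$. By homogeneity, $d\phi(x)(x) = \phi(x)$ and $D^{2}\phi(x)(x, \cdot) = 0$. On $\Om$, $g_{\phi} = \phi^{-1}B_{\phi}$ and $\mu(\phi) = \phi^{n+2}\det B_{\phi}$ \cite[Lemma 3.2]{Fox}. Define $\Ga$-invariant measures on $\Om$ by
\begin{align}\label{measures}
dm_{\phi} = \phi^{-N}dz, \qquad dm^{\ast}_{\phi} = \mu(\phi)\,dm_{\phi} = \phi\det B_{\phi}\,dz.
\end{align}
Then $d\vol_{\phi} = \mu(\phi)^{1/2}dm_{\phi}$, and integration along rays gives $m_{\phi}(M) = N\covol(K)$.

Let $R_{\phi} \subset \Om$ be the set where $\phi$ is twice differentiable and $B_{\phi}$ is positive definite. It carries $m^{\ast}_{\phi}$ and $\vol_{\phi}$. At every point $x$ of differentiability, concavity and homogeneity give $d\phi(x) \geq \phi$ on $C$. If $x \in R_{\phi}$, the convex function $d\phi(x) - \phi$ on $\Om$ has a strict local minimum at $x$, so
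\begin{align}\label{strict}
d\phi(x)(y) > \phi(y) \qquad \text{for } x \in R_{\phi},\ y \in \Om\setminus\{x\}.
\end{align}

\begin{lemma}\label{radiallemma}
The map $Y_{\phi}(x, t) = t\,d\phi(x)$ is an equivariant injection of $R_{\phi}\times(0, \infty)$ into $C^{\ast}$, and it pulls Lebesgue measure back to $t^{n}\,dt\,dm^{\ast}_{\phi}$.
\end{lemma}
\begin{proof}
Let $x \in R_{\phi}$. The covector $d\phi(x)$ is positive on $C$. Suppose that it vanishes on some $v \in \bar{C}\setminus\{0\}$. The function $t \mapsto \phi(x + tv)$ is positive and concave on $[0, \infty)$, so it is nondecreasing, and $\phi(x + v) \geq \phi(x) = d\phi(x)(x + v)$. As $x + v$ is not on the ray of $x$, this contradicts \eqref{strict}. Hence $d\phi(x) \in C^{\ast}$.

If $t\,d\phi(x) = t'd\phi(x')$, evaluation at $x$ gives $t \geq t'$, with strict inequality unless $x = x'$. By symmetry $t = t'$ and $x = x'$. Finally, $\pr_{t}Y_{\phi}$ has first coordinate $\phi$, and the derivative of $Y_{\phi}$ along $e_{i}$ is the row $(0, -t(B_{\phi})_{ij})$. So the Jacobian has absolute value $t^{n}\phi\det B_{\phi}$.
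\end{proof}

The theorem of Cheng and Yau \cite{CY} is used in the following form. There is a $C^{\infty}$ positive concave function $\psi_{0}$ on $C$, homogeneous of degree one, such that $\mu(\psi_{0}) = 1$ and $\psi_{0}$ extends continuously by zero to $\pr C$. It is unique, and therefore $\Ga$-invariant \cite[Lemma 3.10]{Fox}. Thus $\nu = m_{\psi_{0}} = m^{\ast}_{\psi_{0}}$.

\begin{lemma}\label{spherelemma}
The map $Y_{\psi_{0}}$ is a bijection of $\Om\times(0, \infty)$ onto $C^{\ast}$. For a $\Ga$-convex body $L$ with cogauge $\psi = f\psi_{0}$, let $\hat{f}(x) = \psi^{\ast}(d\psi_{0}(x))$. Then $f\hat{f} \leq 1$, and
\begin{align}\label{covolumes}
N\covol(L) = \int_{M}f^{-N}d\nu, \qquad N\covol(L^{\circ}) = \int_{M}\hat{f}^{-N}d\nu.
\end{align}
If $f = 1$ then $\hat{f} = 1$. In particular $N\covol(L_{0}) = N\covol(L_{0}^{\circ}) = \cV(M)$.
\end{lemma}
\begin{proof}
For $\zeta \in C^{\ast}$, the function $\psi_{0}/\zeta$ is continuous on $\bar{\Om}$ and vanishes on the boundary. At a point $x \in \Om$ where it is largest, $\zeta$ is a positive multiple of $d\psi_{0}(x)$. So $Y_{\psi_{0}}$ is onto. Next, $\hat{f}(x) \leq d\psi_{0}(x)(x)/\psi(x) = 1/f(x)$, with equality when $\psi = \psi_{0}$ because $d\psi_{0}(x) \geq \psi_{0}$. The first formula of \eqref{covolumes} follows from $dm_{\psi} = f^{-N}d\nu$. The second follows from Lemma \ref{radiallemma}, because $C^{\ast}\setminus L^{\circ}$ is the image of $\{(x, t): t < 1/\hat{f}(x)\}$.
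\end{proof}

\begin{lemma}\label{gradientlemma}
If $M$ is closed, there is a constant $c$ such that $|d\log(\psi/\psi_{0})|_{h} \leq c$ almost everywhere, for every cogauge $\psi$.
\end{lemma}
\begin{proof}
The covector $d\log\psi(x)$ is nonnegative on $C$ and equals $1$ at $x$. The covectors with these two properties form a bounded set as $x$ ranges over a compact subset of $\Om$, and some compact subset of $\Om$ meets every orbit.
\end{proof}

\section{Sweeping by tangent segments and the proof of Theorem A}\label{sweepsection}
In this section $\phi$ and $\psi$ are the cogauges of $\Ga$-convex bodies $K$ and $L$, and $f = \psi/\phi = e^{u}$. Let
\begin{align*}
Q = \{\zeta \in C^{\ast}: \psi^{\ast}(\zeta) \leq 1\}, \qquad P = \{t\,d\phi(x): x \in R_{\phi},\ 0 < t < f(x)\}.
\end{align*}
Both sets are $\Ga^{\ast}$-invariant, and $Q$ differs from $C^{\ast}\setminus L^{\circ}$ by a null set. The set $P$ is the analogue of the region bounded by the pedal hypersurface of $L^{\circ}$.

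\begin{lemma}\label{sweeplemma}
The set $P$ is contained in $Q$, and
\begin{align}\label{sweep}
N|P/\Ga^{\ast}| = \int_{M}f^{N}dm^{\ast}_{\phi}, \qquad N|(Q\setminus P)/\Ga^{\ast}| \geq \int_{M}f^{N}|du|^{2}_{g_{\phi}}\,dm^{\ast}_{\phi}.
\end{align}
\end{lemma}
\begin{proof}
If $t < f(x)$, then $t\,d\phi(x)(x) < \psi(x)$, so $t\,d\phi(x) \in Q$. The first formula of \eqref{sweep} follows from Lemma \ref{radiallemma}.

Let $R'$ be the set of $x \in R_{\phi}$ at which $\psi$ is twice differentiable and $df \neq 0$. For $x \in R'$ and $0 < s < 1$, define
\begin{align*}
Z(x, s) = (1-s)f(x)\,d\phi(x) + s\,d\psi(x).
\end{align*}
The map $Z$ is equivariant. It takes values in $C^{\ast}$, because $d\phi(x) \in C^{\ast}$ and $d\psi(x)$ is positive on $C$. By \eqref{strict} and the inequality $d\psi(x) \geq \psi$,
\begin{align}\label{key}
\frac{Z(x, s)(y)}{\phi(y)} \geq (1-s)f(x) + sf(y) \quad \text{for } y \in \Om, \text{ with equality if and only if } y = x.
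\end{align}
In particular $Z(x, s)(x) = \psi(x)$, so $Z(x, s) \in Q$.

First it is shown that the image of $Z$ misses $P$. Suppose $Z(x, s) = t\,d\phi(y)$ with $y \in R_{\phi}$ and $t < f(y)$. Evaluation at $x$ gives $f(x) \geq t$. Evaluation at $y$ and \eqref{key} then give $t \geq (1-s)f(x) + sf(y) > t$, which is absurd.

Next it is shown that $Z$ is injective. Suppose $Z(x, s) = Z(x', s')$, where it can be assumed that $f(x') \geq f(x)$. Evaluation at $x$ gives
\begin{align*}
f(x) = \frac{Z(x', s')(x)}{\phi(x)} \geq (1-s')f(x') + s'f(x) \geq f(x).
\end{align*}
So $x = x'$, by the equality case of \eqref{key}. Then $s = s'$, because $\pr_{s}Z = \phi\,df \neq 0$.

It remains to estimate the Jacobian. Let $A = (1-s)fB_{\phi} + sB_{\psi}$, and let subscripts on $f$ and $\phi$ denote derivatives along the $e_{i}$. In the coordinates of Section \ref{prelimsection},
\begin{align*}
\pr_{s}Z = (0,\ \phi f_{j}), \qquad \pr_{i}Z = \big((1-s)f_{i}\phi,\ (1-s)f_{i}\phi_{j} - A_{ij}\big).
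\end{align*}
Subtracting $\phi_{j}/\phi$ times the first column from the column with index $j$ shows that the absolute value of the Jacobian is
\begin{align*}
J = \left|\det\begin{pmatrix} 0 & \phi f_{j}\\ (1-s)\phi f_{i} & -A_{ij}\end{pmatrix}\right| = (1-s)\phi^{2}\adj(A)(df, df),
\end{align*}
where $\adj(A) = (\det A)A^{-1}$. For fixed $df$, the number $\adj(A)(df, df)$ is a positive multiple of the determinant of the restriction of $A$ to $\ker df$, so it is monotone in the positive definite matrix $A$. Since $A \geq (1-s)fB_{\phi}$ and $g_{\phi}^{-1} = \phi B_{\phi}^{-1}$,
\begin{align*}
J \geq (1-s)^{n}f^{n-1}|df|^{2}_{g_{\phi}}\,\phi\det B_{\phi} = (1-s)^{n}f^{N}|du|^{2}_{g_{\phi}}\,\phi\det B_{\phi}.
\end{align*}

Let $F \subset \Om$ be a measurable fundamental domain consisting of points with trivial stabilizer. Because $Z$ is injective and equivariant, the $\Ga^{\ast}$-translates of $Z((F\cap R')\times(0, 1))$ are pairwise disjoint subsets of $Q\setminus P$. Integrating $J$ over $(F\cap R')\times(0, 1)$ gives the second formula of \eqref{sweep}, since $\int_{0}^{1}(1-s)^{n}ds = 1/N$ and $du = 0$ almost everywhere on $R_{\phi}\setminus R'$.
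\end{proof}

\begin{proof}[Proof of Theorem A]
Since $dm_{\psi} = f^{-N}dm_{\phi}$, Lemma \ref{sweeplemma} and the Cauchy--Schwarz inequality give
\begin{align}\label{chain}
\begin{aligned}
N^{2}\cP(L) &\geq m_{\psi}(R_{\phi}/\Ga)\cdot N\covol(L^{\circ})\\
&\geq \int_{R_{\phi}/\Ga}f^{-N}dm_{\phi}\int_{R_{\phi}/\Ga}f^{N}\big(1 + |du|^{2}_{g_{\phi}}\big)\mu(\phi)\,dm_{\phi}\\
&\geq \Big(\int_{R_{\phi}/\Ga}\big(1 + |du|^{2}_{g_{\phi}}\big)^{1/2}d\vol_{\phi}\Big)^{2}.
\end{aligned}
\end{align}
This is \eqref{main}. By Lemma \ref{spherelemma}, $N\cP(L_{0})^{1/2} = \cV(M)$. So the two inequalities of \eqref{minimax} follow from \eqref{main} with $L = L_{0}$ and with $K = L_{0}$, respectively. Both are equalities for dilates of $L_{0}$.

Suppose $\cV(M) < \infty$. If $N\cP(L)^{1/2} = \cV(M)$, then \eqref{main} with $K = L_{0}$ shows that $du = 0$ almost everywhere. As $u$ is locally Lipschitz and $\Om$ is connected, $u$ is constant. If $\vol_{\phi}(M) = \cV(M)$, then all the inequalities of \eqref{chain} are equalities for $L = L_{0}$. The first of them shows that $R_{\phi}$ has full measure. The value $\vol_{\phi}(M)^{2}$ of the last member then forces $du = 0$ almost everywhere, and again $u$ is constant.
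\end{proof}

\section{Sharp stability and the proof of Theorem B}\label{stabilitysection}
In this section norms of covectors are taken with respect to $h$, unless otherwise indicated. No finiteness hypothesis is needed for the following statement.

\begin{theorem}\label{renormalizedtheorem}
For every discrete $\Ga$ and every cogauge $\psi = f\psi_{0} = e^{u}\psi_{0}$,
\begin{align}\label{renormalized}
\int_{M}\big(f^{-N} + \hat{f}^{-N} - 2\big)d\nu \geq \int_{M}\big(2\cosh Nu - 2 + e^{Nu}|du|^{2}\big)d\nu.
\end{align}
Both integrands are nonnegative.
\end{theorem}
\begin{proof}
The integrand on the left is the sum of $2\cosh Nu - 2$ and $\hat{f}^{-N} - f^{N}$, which are nonnegative by Lemma \ref{spherelemma}. Apply Lemma \ref{sweeplemma} with $\phi = \psi_{0}$. The set $Q\setminus P$ is the image under $Y_{\psi_{0}}$ of $\{f \leq t \leq 1/\hat{f}\}$, so
\begin{align}\label{pedal}
\int_{M}\big(\hat{f}^{-N} - f^{N}\big)d\nu = N|(Q\setminus P)/\Ga^{\ast}| \geq \int_{M}f^{N}|du|^{2}d\nu. 
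\end{align}
Adding $\int_{M}(2\cosh Nu - 2)\,d\nu$ to both sides gives \eqref{renormalized}.
\end{proof}

For trivial $\Ga$ and a smooth compactly supported perturbation $\psi$ of $\psi_{0}$, the left-hand side of \eqref{renormalized} is $N$ times the sum of relative covolumes shown to be nonnegative in \cite[Theorem 8.4]{Fox}. Theorem \ref{renormalizedtheorem} requires no condition of support or decay.

\begin{lemma}\label{caplemma}
Suppose $\cV(M) < \infty$. For small $\ep > 0$ there are $\Ga$-convex bodies $L_{\ep}$, with cogauges $e^{u_{\ep}}\psi_{0}$, for which \eqref{pedal} is an equality and such that, as $\ep \to 0$,
\begin{align*}
\osc u_{\ep} \sim \ep, \qquad \sup|du_{\ep}| \to 0, \qquad \delta(L_{\ep}) \sim \frac{1}{2}\int_{M}|du_{\ep}|^{2}d\nu \asymp \ep^{(n+2)/2}.
\end{align*}
\end{lemma}
\begin{proof}
Fix $x_{0} \in \Om$ with trivial stabilizer. Let $\ell = (1-\ep)d\psi_{0}(x_{0})$ and $U = \{x \in \Om: \ell(x) < \psi_{0}(x)\}$. The function $d\psi_{0}(x_{0})/\psi_{0}$ tends to infinity at $\pr\Om$, and its only critical point is $x_{0}$, where it has the nondegenerate minimum $1$. So, for small $\ep$, $U$ is a smoothly bounded neighborhood of $x_{0}$ comparable to a ball of radius $\ep^{1/2}$, and its $\Ga$-translates are pairwise disjoint.

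Let $L_{\ep}$ have cogauge $\psi = \min\{\psi_{0}, \inf_{\gamma \in \Ga}\ell\circ\gamma\}$. Then $f = \psi/\psi_{0}$ equals $\ell/\psi_{0}$ on $U$ and equals $1$ off $\Ga U$, and its minimum is $1 - \ep$. This gives the first two asymptotic claims, and also
\begin{align*}
a := \int_{U}(1 - f)\,d\nu \asymp \ep^{(n+2)/2}.
\end{align*}

The restriction of a linear function to $\pr L_{0}$ has Hessian equal to that function times $h$ for the equiaffine connection. By apolarity it follows that $\Delta_{h}f = nf$ on $U$ \cite[Chapter II]{NS}. Since $f = 1$ on $\pr U$, integration by parts gives
\begin{align}\label{green}
\int_{U}f^{N}|du_{\ep}|^{2}d\nu = \frac{1}{n}\int_{U}\langle d(f^{n} - 1), df\rangle\,d\nu = \int_{U}(f - f^{N})\,d\nu.
\end{align}
Hence $\int_{M}f^{N}(1 + |du_{\ep}|^{2})\,d\nu = \cV(M) - a$, and \eqref{pedal} says that $N\covol(L_{\ep}^{\circ}) \geq \cV(M) - a$.

For the opposite inequality, let $W(x, s) = (1-s)\ell + s\,d\psi_{0}(x)$ for $x \in U$ and $0 < s < 1$. Then $W(x, s) \geq \psi$ on $C$, so $W(x, s) \in L_{\ep}^{\circ}$. The subset of $\Om$ on which $W(x, s) < \psi_{0}$ contains $x$ and is contained in $U$. So the image of $W$ misses $L_{0}^{\circ}$ and is disjoint from its translates. If $W(x, s) = W(x', s')$, then $s(d\psi_{0}(x) - \ell) = s'(d\psi_{0}(x') - \ell)$. Evaluation at $x$ gives $s \geq s'$, strictly unless $x = x'$, so by symmetry $W$ is injective. Its Jacobian has absolute value $s^{n}(1-f)\psi_{0}\det B_{\psi_{0}}$, so its image has volume $a/N$. As $L_{0}^{\circ} \subset L_{\ep}^{\circ}$, this shows that $N\covol(L_{\ep}^{\circ}) \leq \cV(M) - a$. Thus \eqref{pedal} is an equality.

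Finally, $N\covol(L_{\ep}) = \cV(M) + Na(1 + O(\ep))$ by \eqref{covolumes}, so $\delta(L_{\ep}) \sim na/2$. By \eqref{green}, $\int_{M}|du_{\ep}|^{2}d\nu \sim na$.
\end{proof}

\begin{proof}[Proof of Theorem B]
When the two covolumes are equal, \eqref{covolumes} shows that the left-hand side of \eqref{renormalized} is $2\delta(L)$. This gives the first inequality of \eqref{stability}. The second is the inequality between the arithmetic and geometric means of $e^{-Nu}$ and $e^{Nu}(1 + |du|^{2})$. This proves (1). Dilation preserves equality in \eqref{pedal} and changes neither $\delta$ nor $du$, so (2) follows from Lemma \ref{caplemma}.

To prove (3), let $c$ denote positive constants depending only on $M$, and let $E = \int_{M}|du|^{2}d\nu$. By (1) and Lemma \ref{gradientlemma}, $E \leq c\,\delta(L)$. It is claimed that
\begin{align}\label{supgradient}
|du| \leq cE^{1/(n+2)} \quad \text{almost everywhere.}
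\end{align}
Choose compact convex sets $D \subset D' \subset \Om$ such that $D$ meets every orbit and lies in the interior of $D'$, and use Euclidean norms on $D'$. Since $\log\psi$ is concave and $\log\psi_{0}$ is smooth, there is $\Lambda$, independent of $\psi$, such that
\begin{align*}
(du(y) - du(x))(y - x) \leq \Lambda|y - x|^{2}
\end{align*}
at points of differentiability $x, y \in D'$. Let $x \in D$ be such a point and let $G = |du(x)| > 0$. By Lemma \ref{gradientlemma}, $\Lambda$ can be taken so large that the ball of radius $G/(4\Lambda)$ about $x$ lies in $D'$. At almost every point $y$ of this ball with $du(x)(y - x) \leq -G|y - x|/2$, the last display gives $|du(y)| \geq G/4$. These points form a set of measure at least $G^{n}/c$, and the projection $D' \to M$ has bounded multiplicity. So $G^{n+2} \leq cE$, which is \eqref{supgradient}.

Let $\bar{u}$ be the mean of $u$ and let $d$ be the distance of $h$. The gradient estimate for the Green function \cite[Theorem 4.13]{Aubin} gives $|u(x) - \bar{u}| \leq c\int_{M}d(x, y)^{1-n}|du(y)|\,d\nu(y)$. Use \eqref{supgradient} where $d(x, y) < \rho$ and the Cauchy--Schwarz inequality elsewhere. For $n \geq 3$ this yields
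\begin{align*}
|u(x) - \bar{u}| \leq c\big(\rho E^{1/(n+2)} + \rho^{1 - n/2}E^{1/2}\big).
\end{align*}
Taking $\rho = E^{1/(n+2)}$ gives $\osc u \leq cE^{2/(n+2)} \leq c\,\delta(L)^{2/(n+2)}$. The bodies of Lemma \ref{caplemma} show that the exponent is optimal.
\end{proof}

\section{The relative centroaffine volume and the functionals \texorpdfstring{$\cT_{\be}$}{T beta}}\label{familysection}
For a smooth cogauge $\phi = e^{u}\psi_{0}$, define functions on $M$ by
\begin{align*}
w = \frac{d\vol_{\phi}}{d\nu}, \qquad b(x) = \Big(\frac{e^{u(x)}}{\psi_{0}^{\ast}(d\phi(x))}\Big)^{N}.
\end{align*}
By \eqref{measures}, $dm_{\phi} = e^{-Nu}d\nu$ and $dm^{\ast}_{\phi} = e^{Nu}w^{2}d\nu$. Since $\psi_{0}^{\ast}(d\phi(x)) \leq \phi(x)/\psi_{0}(x)$, there holds $b \geq 1$. If $b(x) = 1$, then $x$ minimizes $d\phi(x)/\psi_{0}$, so $d\phi(x)$ is a multiple of $d\psi_{0}(x)$ and $du(x) = 0$.

\begin{lemma}\label{calibrationlemma}
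Let $E \subset \Om$ be a closed $\Ga$-invariant set with compact quotient, outside of which $\phi = \psi_{0}$. The case $E = \Om$ is allowed if $M$ is closed. Then
\begin{align}\label{calibration}
2\int_{E/\Ga}(1 - w)\,d\nu \geq \int_{E/\Ga}\big((1 - w)^{2} + (b - 1)w^{2}\big)d\nu.
\end{align}
\end{lemma}
\begin{proof}
Consider the set of covectors $t\,d\phi(x)$ with $x \in E$ and $0 < t < 1/\psi_{0}^{\ast}(d\phi(x))$. By Lemma \ref{radiallemma}, its volume modulo $\Ga^{\ast}$ is $N^{-1}\int_{E/\Ga}bw^{2}d\nu$. It lies in $\{\psi_{0}^{\ast} < 1\}$. By the injectivity of $Y_{\phi}$, it misses the ray through $d\phi(y) = d\psi_{0}(y)$ for each $y \notin E$. So, by Lemma \ref{spherelemma}, it is contained in $Y_{\psi_{0}}(E\times(0, 1))$, and therefore $\int_{E/\Ga}bw^{2}d\nu \leq \nu(E/\Ga)$. The claim follows from the identity $1 + bw^{2} - 2w = (1 - w)^{2} + (b - 1)w^{2}$.
\end{proof}

\begin{theorem}\label{relativetheorem}
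Let $\Ga$ be trivial, and let $\phi$ be a smooth cogauge that equals $\psi_{0}$ outside a compact subset of $\Om$. Then $\int_{\Om}(d\vol_{\phi} - d\nu) \leq 0$, with equality only if $\phi = \psi_{0}$.
\end{theorem}
\begin{proof}
The inequality follows from \eqref{calibration}. In case of equality, $w = 1$ and $b = 1$ everywhere, so $du = 0$. As $u$ has compact support, $u = 0$.
\end{proof}

The next lemma bounds the deficit in the second inequality of \eqref{minimax} by the deficit in the first. It is what allows Theorem C to go past $\be = 1/2$.

\begin{lemma}\label{comparisonlemma}
If $M$ is closed, there is a constant $c$ such that every $\Ga$-convex body $K$ with smooth cogauge $\phi$ satisfies $\delta(K) \leq c\,(\cV(M) - \vol_{\phi}(M))$.
\end{lemma}
\begin{proof}
Let $\eta = \cV(M) - \vol_{\phi}(M)$, and rescale $\phi$ so that $u$ has mean zero. By Lemma \ref{gradientlemma}, $|du|$ and $|u|$ are bounded by constants depending only on $M$. As before, $c$ denotes such constants.

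First it is shown that $b - 1 \geq |du|^{2}/c$. Let $x \in \pr L_{0}$, and let $v \in T_{x}\pr L_{0}$ be the $h$-gradient of $u$. By cocompactness and the bound on $|du|$, for all sufficiently small $\tau > 0$, independently of $x$ and $\phi$, the point $y = x - \tau v$ lies in $C$ and satisfies $\psi_{0}(y) \geq 1 - c\tau^{2}|du|^{2}$. On the other hand, $e^{-u(x)}d\phi(x)(y) = 1 - \tau|du|^{2}$. Fix such a $\tau$ with $c\tau \leq 1/2$. Then
\begin{align*}
b(x)^{1/N} \geq \frac{1 - c\tau^{2}|du|^{2}}{1 - \tau|du|^{2}} \geq 1 + \frac{\tau}{2}|du|^{2}.
\end{align*}

Lemma \ref{calibrationlemma} now gives $\int_{M}((1 - w)^{2} + w^{2}|du|^{2})\,d\nu \leq c\eta$. Since $1 \leq 2w^{2} + 2(1 - w)^{2}$ and $|du|$ is bounded, $\int_{M}|du|^{2}d\nu \leq c\eta$. By the Poincar\'e inequality, $\int_{M}u^{2}d\nu \leq c\eta$. Because $u$ is bounded,
\begin{align*}
\cS_{0}(\phi) + \cS_{1}(\phi) - 2\vol_{\phi}(M) = \int_{M}\big(e^{-Nu/2} - e^{Nu/2}w\big)^{2}d\nu \leq c\int_{M}\big(u^{2} + (1 - w)^{2}\big)d\nu \leq c\eta.
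\end{align*}
By \cite[Lemma 3.20]{Fox}, $\cS_{1}(\phi) = N\covol(K^{\circ})$, so $N^{2}\cP(K) = \cS_{0}(\phi)\cS_{1}(\phi)$. Hence $2N\cP(K)^{1/2} \leq \cS_{0}(\phi) + \cS_{1}(\phi) \leq 2\cV(M) + c\eta$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $K$ have a smooth cogauge $\phi$ that is not a multiple of $\psi_{0}$, and let $F(\be) = \log\big(\cT_{\be}(\phi)/\cV(M)^{2\be}\big)$. By the H\"older inequality, $F$ is convex. Moreover $F(0) = 0$, and, by Theorem A,
\begin{align*}
F(\tfrac{1}{2}) = \log\frac{\vol_{\phi}(M)}{\cV(M)} < 0, \qquad F(1) = 2\log\Big(1 + \frac{\delta(K)}{\cV(M)}\Big) > 0.
\end{align*}
So $F > 0$ on $(-\infty, 0)$ and on $[1, \infty)$, and $\{F \leq 0\}$ is a closed interval with left endpoint $0$. The intersection of these intervals over all $\phi$ is an interval $[0, \be_{\ast}]$ with $1/2 \leq \be_{\ast} < 1$. By convexity and $F(1/2) < 0$, each $F$ is negative on $(0, \be_{\ast})$.

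With $\eta$ as in the proof of Lemma \ref{comparisonlemma}, $F(1/2) \leq -\eta/\cV(M)$ and $F(1) \leq 2c\eta/\cV(M)$. So, for $1/2 \leq \be \leq 1$,
\begin{align*}
F(\be) \leq (2 - 2\be)F(\tfrac{1}{2}) + (2\be - 1)F(1) \leq \big(2c(2\be - 1) - (2 - 2\be)\big)\frac{\eta}{\cV(M)}.
\end{align*}
The coefficient is negative for $\be$ near $1/2$ and does not depend on $\phi$. Hence $\be_{\ast} > 1/2$.

Finally, by \cite[Theorem 7.2 and Corollary 7.4]{Fox}, $\psi_{0}$ is critical for $\cT_{\be}$, and, if $-\Delta_{h}\chi = \lambda\chi$ with $\lambda > 0$ and $\chi \neq 0$, the second derivative of $\log\cT_{\be}((1 + t\chi)\psi_{0})$ at $t = 0$ is a positive multiple of
\begin{align*}
\be\,(\lambda + 2N)\big(N(2\be - 1) - (1 - \be)\lambda\big).
\end{align*}
For $\lambda = \lambda_{1}$ this is positive when $\be > (N + \lambda_{1})/(2N + \lambda_{1})$, which gives the upper bound in \eqref{threshold}. For $0 < \be < 1$ it is negative when $\lambda$ is large, so $\psi_{0}$ is not a minimizer for such $\be$.
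\end{proof}

\section{The maximal covolume product and the proof of Theorem D}\label{maximumsection}
In this section $M$ is closed. When $N = 2$, the boundary of a $\Ga$-convex body solves a Hill equation, and the upper bound for $\cP$ amounts to keeping the first two terms of the series of Lyapunov for its discriminant; see \cite{MW}.

\begin{proof}[Proof of Theorem D$(1)$]
Write $[v, w] = \Psi(v, w)$. Parametrize $\pr L$ by a locally Lipschitz map $v: \mathbb{R} \to C$ with $[v, v'] = 1$ almost everywhere. For one of the two generators $\gamma$ of $\Ga$, $v(t + T) = \gamma v(t)$, where $T = 2\covol(L)$.

The covector $\zeta_{t} = [\,\cdot\,, v'(t)]$ is the differential of the cogauge at $v(t)$, so $v'$ has locally bounded variation. Differentiating $[v, v'] = 1$ gives $dv' = v\,d\kappa$ for a $T$-periodic measure $\kappa$. This measure is nonnegative, because $L$ is convex and lies on the side of $\pr L$ away from the origin. The cogauge vanishes on $\pr C$ \cite[Lemma 2.7]{Fox}, so every point of $\pr L^{\circ}$ is one of its supergradients. Thus the $\zeta_{t}$, with their jumps bridged by segments, run once along $\pr L^{\circ}$. The area element swept out by $\zeta_{t}$ is $\frac{1}{2}|[v', dv']| = \frac{1}{2}d\kappa$. Choose the origin of the parameter so that it is not an atom of $\kappa$. Then
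\begin{align*}
4\cP(L) = T\kappa((0, T)).
\end{align*}

Write $v(t) = y_{1}(t)v(0) + y_{2}(t)v'(0)$. Both $y_{i}$ solve $dy' = y\,d\kappa$, with initial data $(1, 0)$ and $(0, 1)$. For $t \geq 0$, $y_{1}(t) = \zeta_{0}(v(t)) \geq 1$ and $y_{2}(t) = [v(0), v(t)] \geq 0$. So $y_{2}$ is convex for $t \geq 0$, and $y_{2}(t) \geq t$. The trace of $\gamma$ in the basis $v(0), v'(0)$ is $y_{1}(T) + y_{2}'(T)$. Therefore
\begin{align*}
4\sinh^{2}(s/2) = \operatorname{tr}\gamma - 2 = \int_{(0, T)}\big((T - t)y_{1}(t) + y_{2}(t)\big)d\kappa(t) \geq T\kappa((0, T)) = 4\cP(L).
\end{align*}
If $\kappa$ is a single point mass on $(0, T)$, then $y_{1} = 1$ and $y_{2} = t$ at that point, and equality holds. Otherwise there is $t_{0}$ such that $(0, t_{0})$ and $(t_{0}, T)$ both have positive measure. Then $y_{1} > 1$ on $(t_{0}, T)$, and the inequality is strict. One point mass per period means precisely that $\pr L$ is the polygonal line through one orbit.
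\end{proof}

Let $\fM_{1}(M) = \sup_{\zeta \in C^{\ast}}\cP(L^{\zeta})$.

\begin{lemma}\label{subadditivelemma}
If $L$ has at most $m$ orbits of facets, then $\cP(L) \leq m\fM_{1}(M)$.
\end{lemma}
\begin{proof}
If $L = L_{1}\cap\dots\cap L_{m}$, then $\covol(L) \leq \sum_{i}\covol(L_{i})$, and $\covol(L^{\circ}) \leq \covol(L_{i}^{\circ})$ for each $i$ because $L_{i}^{\circ} \subset L^{\circ}$. So $\cP(L) \leq \sum_{i}\cP(L_{i})$.
\end{proof}

The counterexample is a hyperbolic surface on which two sets of large area lie at nearly maximal distance from each other.

\begin{lemma}\label{surfacelemma}
For odd $k \geq 1$ there is a compact orientable hyperbolic surface $X$ of Euler characteristic $-k$, bounded by a single closed geodesic of length $1$, with the following property. If $r$ is the distance to $\pr X$, the set $S = \{r \geq \max r - 1/2\}$ has area at least $k\pi/4$.
\end{lemma}
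\begin{proof}
Define $a, b > 0$ by $\sinh^{2}a = \cosh\frac{1}{4k}$ and $\sinh b\sinh\frac{1}{4k} = \cosh a$. Both exceed $1/2$. There is a right-angled hyperbolic pentagon with consecutive sides of lengths $a, b, \frac{1}{4k}, b, a$ \cite[Section 2.3]{Buser}. Let $\sigma$ be the middle side and $O$ the opposite vertex. Each side of length $b$ is the common perpendicular of the line containing $\sigma$ and a line through $O$, so $d(O, \sigma) \geq b$. The convex function $d(\cdot, \sigma)$ takes its maximum over the pentagon at a vertex, and so at $O$.

Four copies of the pentagon placed around $O$ form a right-angled octagon, which contains the disk of radius $1/2$ about $O$. Identify the opposite sides of length $2b$ by translations along the two axes through $O$. The result is a one-holed torus $X_{0}$ with geodesic boundary of length $1/k$. Folding $X_{0}$ onto the pentagon preserves the lengths of paths, so the distance to $\pr X_{0}$ equals $d(\cdot, \sigma)$ on each copy. It is therefore within $1/2$ of its maximum on the disk about $O$. That disk has area $2\pi(\cosh\frac{1}{2} - 1) \geq \pi/4$.

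The fundamental group of $X_{0}$ is free on two generators whose commutator represents the boundary. Let these act on $\mathbb{Z}/k$ by $j \mapsto j + 1$ and $j \mapsto -j$. Their commutator acts as a translation by $\pm 2$, which is a $k$-cycle since $k$ is odd. The corresponding $k$-fold cover $X$ is connected and has connected boundary of length $1$. By path lifting, $r$ is the pullback of the distance to $\pr X_{0}$. So $S$ contains the preimage of the disk.
\end{proof}

\begin{lemma}\label{ratiolemma}
The double $M = X\cup X'$ of the surface $X$ of Lemma \ref{surfacelemma} is a closed hyperbolic surface of genus $k+1$, and $\fM(M) \geq k\,\fM_{1}(M)/1300$.
\end{lemma}
\begin{proof}
Here $C$ is the Lorentz cone, $\pr L_{0}$ is the hyperboloid, and $\nu$ is the hyperbolic area. For points $x, y$ of the hyperboloid, $d\psi_{0}(y)(x) = \cosh d(x, y)$. For a nonempty closed set $A \subset M$, let $L_{A}$ be the body whose cogauge is the infimum of the linear functions $d\psi_{0}(y)$ over all lifts $y$ of points of $A$. In the notation of Lemma \ref{spherelemma}, it has $f = \cosh d(\cdot, A)$. The bodies $L^{\zeta}$ are the dilates of the bodies $L_{\{p\}}$, $p \in M$.

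Let $r$ be the distance in $M$ to the geodesic $\pr X$, let $\rho = \max r$, and let
\begin{align*}
I = \int_{X}e^{3r}d\nu = \int_{X'}e^{3r}d\nu.
\end{align*}

Consider first $A = \{p\}$. Unfolding to the hyperbolic plane gives
\begin{align*}
\int_{M}f^{-3}d\nu \leq 2\pi\int_{0}^{\infty}\frac{\sinh t}{\cosh^{3}t}\,dt = \pi.
\end{align*}
The inequality $\cosh(t + t') \leq e^{t'}\cosh t$ for $t, t' \geq 0$ and the triangle inequality give $1/\hat{f}(y) = \sup_{x}f(x)/\cosh d(x, y) \leq e^{d(p, y)}$. Since $\pr X$ has length $1$, $d(p, y) \leq \rho + \frac{1}{2} + r(y)$. By \eqref{covolumes},
\begin{align*}
9\,\fM_{1}(M) \leq 2\pi e^{3\rho + 3/2}I.
\end{align*}

Now take $A = S \subset X$. Then $f = 1$ on $S$, so $\int_{M}f^{-3}d\nu \geq k\pi/4$. Every path from $y \in X'$ to $S$ crosses $\pr X$, so $d(y, S) \geq r(y) + \rho - \frac{1}{2}$. As $1/\hat{f} \geq f \geq \frac{1}{2}e^{d(\cdot, S)}$,
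\begin{align*}
9\,\fM(M) \geq 9\,\cP(L_{S}) \geq \frac{k\pi}{4}\cdot\frac{1}{8}e^{3\rho - 3/2}I.
\end{align*}
Hence $\fM(M)/\fM_{1}(M) \geq k/(64e^{3})$, and $64e^{3} < 1300$.
\end{proof}

\begin{proof}[Proof of Theorem D$(2)$]
Let $C_{1}$ be a cone of dimension $N_{1}$, and let $\Ga_{1}$ be a group with closed quotient $M_{1}$. Let $C = C_{1}\times(0, \infty)$, and let $\Ga$ be generated by $\Ga_{1}$ and the map $(x_{1}, x_{2}) \mapsto (ex_{1}, e^{-N_{1}}x_{2})$. The quotient $M$ is closed \cite[Lemma 3.16]{Fox}. Put
\begin{align*}
G(t_{1}, t_{2}) = \min_{j \in \mathbb{Z}}\big(e^{j}t_{1} + e^{-jN_{1}}t_{2}\big), \qquad t_{1}, t_{2} > 0.
\end{align*}
The product formula \cite[Theorem 3.19]{Fox} gives a constant $c_{G} > 0$ with the following property. For every $\Ga_{1}$-convex body $L_{1}$ with cogauge $\psi_{1}$ and every $\zeta_{2} > 0$, the function $G(\psi_{1}(x_{1}), \zeta_{2}x_{2})$ is the cogauge of a $\Ga$-convex body with covolume product $c_{G}\cP(L_{1})$. So $\fM(M) \geq c_{G}\fM(M_{1})$. For $L_{1} = L^{\zeta_{1}}$ the resulting body is $L^{(\zeta_{1}, \zeta_{2})}$, so $\fM_{1}(M) = c_{G}\fM_{1}(M_{1})$. Thus this construction does not decrease $\fM/\fM_{1}$.

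Applying it $N - 3$ times to the surface of Lemma \ref{ratiolemma} gives a closed $M$ of dimension $N - 1$ with $\fM_{1}(M) \leq 1300\,\fM(M)/k$. Lemma \ref{subadditivelemma} then proves the claim about facets. In these examples the pair $(C, \Ga)$ is linearly isomorphic to $(C^{\ast}, \Ga^{\ast})$. Since $\cP(L^{\circ}) = \cP(L)$, the claim about vertices follows.
\end{proof}

\end{document}
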